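\documentclass{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\numberwithin{equation}{section}

\def\Real{\mathbb{R}}
\def\K{\mathbb{K}}
\def\C{\mathcal{C}}
\def\R{\mathcal{R}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\k{\mathfrak{k}}
\def\u{\mathfrak{u}}
\def\n{\mathfrak{n}}
\def\s{\mathfrak{s}}
\def\a{\mathfrak{a}}
\def\so{\mathfrak{so}}
\def\aut{\mathfrak{aut}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Holonomy classification of Berwald spacetimes with round cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szab\'o's description of positive definite Berwald spaces fails for Finsler
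spacetimes, and it is an open problem to find what replaces it. We classify, in
every dimension, the holonomy algebras of Berwald spacetimes whose cones are
strictly convex and of class $C^1$. Up to a Riemannian factor, the connection is
Lorentzian, or comes from a Bogoslovsky metric, or is that of a symmetric space
with isotropy algebra $\so(1,m)$, $\mathfrak{su}(1,m)$, $\mathfrak{sp}(1,m)$ or
$\f_{4(-20)}$ acting on traceless Hermitian matrices. Every algebra in the list
is realized. It follows that a simply connected spacetime of this class is
metrizable exactly when its Ricci tensor is symmetric.
\end{abstract}

\maketitle

{\bf Mathematics Subject Classification:} 53C29, 53C60, 53C50, 53C35, 52A20

\tableofcontents

\section{Introduction}

A Finsler metric is of Berwald type if it is preserved by a torsion-free linear
connection. Such a metric is determined by the connection and a
holonomy-invariant function on one tangent space, so the classification of
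Berwald metrics is a holonomy problem. In the positive definite case Szab\'o
\cite{Sz81,Sz06} solved it: the connection is always Riemannian. The holonomy
algebras of Lorentzian manifolds are known as well \cite{BBI,Leistner,Gmetrics}.

The common generalization, to Berwald spacetimes, is open. Fuster, Heefer,
Pfeifer and Voicu \cite{FHPV} found Berwald spacetimes whose connection
preserves no pseudo-Riemannian metric, and they called for a classification.
Heefer, Pfeifer, van Voorthuizen and Fuster \cite{HPVF} proposed to study the
holonomy group, and suggested that symmetry of the Ricci tensor might
characterize metrizability. The published results known to us assume a special
form of the metric or a large symmetry group. They concern Bogoslovsky metrics,
also called $m$-Kropina metrics \cite{FPP,HPVF,Heefer}, and spherically symmetric
metrics in dimension four \cite{VE}. The closest holonomy classification is that
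of Dikarev \cite{Dikarev} for Lorentzian Weyl connections, where the preserved
cones are quadratic from the outset.

Here we solve the classification problem in all dimensions under one assumption:
the cone of timelike vectors is \emph{round}, that is, strictly convex with $C^1$
boundary. This includes all cone structures in the sense of \cite{JS}. The
Lagrangian need not be differentiable on the boundary of the cone. The result is
stated in Section \ref{secMain}.

The method comes from Galaev's classification of the holonomy algebras of
Lorentz-K\"ahler manifolds \cite{GLK}. There one lets the group act on the
boundary of the complex hyperbolic space, removes a fixed point, and obtains a
group of similarities that is transitive on an affine subspace. The Bianchi
identity then selects the candidates, and metrics are constructed for them. In
Section \ref{secBoundary} we replace the hyperbolic space by the projectivized
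cone. Its punctured boundary is again an affine space, but it has no invariant
conformal structure, and the group may act with large Jordan blocks. The main
work, done in Section \ref{secBerger}, is to show that the Bianchi identity
restores the picture of \cite{GLK}: the algebra acts by similarities, up to a
compact direct factor. Section \ref{secMetrics} contains the constructions.

Two further ideas are borrowed. We study Jacobi operators on the normal space of
an orbit, as Simons \cite{Simons} and Olmos \cite{Olmos} did for Riemannian
holonomy. The trace computation in Lemma \ref{lemTrace} is an algebraic relative
of the rigidity arguments of Calabi \cite{Calabi} and Shima \cite{Shima} for
Hessian metrics. The symmetric spaces in our list are known to be causal
\cite{HO}, and round cones for the five-dimensional representation of
$\mathrm{SO}(1,2)$ appear in the work of Crampon and Marquis \cite{CM}.

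\section{Preliminaries}\label{secPrelim}

Let $V$ be a real vector space, $\dim V\geq2$. A \emph{cone} is a non-empty open
convex cone $\C\subset V$ whose closure contains no line. It is \emph{round} if
at each non-zero boundary point it has a unique supporting hyperplane, and this
hyperplane meets $\bar\C$ in a single ray. A \emph{Lagrangian} on $\C$ is a
smooth function $L:\C\to(0,\infty)$, positively homogeneous of degree $2$, which
has Hessian of signature $(+,-,\dots,-)$ and extends continuously by zero to
$\partial\C$. The condition on the Hessian means that the Hessian of $F=\sqrt L$
at $y$ is negative semi-definite with kernel $\Real y$. We write $\Aut(L)$ for
the group of linear maps preserving $\C$ and $L$, and $\aut(L)$ for its Lie
algebra.

A \emph{Finsler spacetime} is a connected manifold $M$ with an open set
$\C\subset TM$ and a smooth function $L$ on $\C$ which give a cone and a
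Lagrangian in each tangent space. It is a \emph{Berwald spacetime} if $\C$ and
$L$ are preserved by the parallel transport of a torsion-free linear connection
$\nabla$. Its holonomy algebra is that of $\nabla$. Conversely, if the holonomy
group of a torsion-free connection lies in $\Aut(L)$ for some Lagrangian on one
tangent space, then parallel transport produces a Berwald spacetime.

Fix $y\in\C$ and put
$$\la\cdot,\cdot\ra=-\tfrac12d^2L_y,\qquad C=\tfrac14d^3L_y.$$
The first form is negative on $y$ and positive definite on $y^\bot$. Let
$A\in\aut(L)$. Differentiating the identity $dL_y(Ay)=0$ twice, we get
\begin{gather}
\la Ay,y\ra=0,\qquad \la AX,y\ra=-\la Ay,X\ra,\label{inv1}\\
\la AX,Y\ra+\la X,AY\ra=2C(Ay,X,Y).\label{inv2}
\end{gather}
In particular, the stabilizer of $y$ is contained in $\so(y^\bot)$.

For a subalgebra $\g\subset\mathfrak{gl}(V)$, let $\R(\g)$ be the $\g$-module of
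linear maps $R:\Lambda^2V\to\g$ satisfying the Bianchi identity
$$R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0.$$
The values of these maps span an ideal. If it equals $\g$, then $\g$ is called a
\emph{Berger algebra}. Holonomy algebras are Berger algebras by the
Ambrose--Singer theorem.

We use two results from the Lorentzian theory. First, let $\h\subset\so(k)$ be
spanned by the values of linear maps $P:\Real^k\to\h$ such that
\begin{equation}\label{weak}
(P(X)Y,Z)+(P(Y)Z,X)+(P(Z)X,Y)=0.
\end{equation}
Then $\h$ is the holonomy algebra of a Riemannian manifold \cite{Leistner}. This
applies to every Berger subalgebra of $\so(k)$, since the maps $R(\cdot,Y)$
satisfy \eqref{weak}.

Second, call a subalgebra $\f\subset\Real\oplus\so(k)$, $k\geq0$,
\emph{admissible} if
$$\f=\Real\oplus\h\qquad\text{or}\qquad\f=\{(\varphi(A),A)\mid A\in\h\},$$
where $\h$ is a Riemannian holonomy algebra and $\varphi:\h\to\Real$ is a
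non-zero linear map vanishing on $[\h,\h]$. For $b\in\Real$ put
$$\g^{b,\f}=\left\{\left.
\begin{pmatrix}(b+1)a&X^t&0\\0&baE_k+A&X\\0&0&(b-1)a\end{pmatrix}
\right|(a,A)\in\f,\ X\in\Real^k\right\}.$$
The algebras $\g^{0,\f}$ are the Lorentzian holonomy algebras of types 1 and 3
in \cite{BBI}. By \cite{Gmetrics}, each of them is the holonomy algebra of a
Walker metric
\begin{equation}\label{Walker}
g=2\,dv\,du+h_{ij}(x,u)\,dx^idx^j+2A_i(x,u)\,dx^idu+H(v,x,u)\,du^2
\end{equation}
on $\Real^{k+2}$. For $k=0$ one may take $H=v^2$.

Finally, let $\K$ be $\Real$, $\mathbb C$ or $\mathbb H$ and $m\geq2$, or let
$\K=\mathbb O$ and $m=2$. Put $I=\diag(1,-1,\dots,-1)$. Denote by $V^m_\K$ the
space of traceless $(m+1)\times(m+1)$ matrices over $\K$ such that
$\bar y^t=IyI$. Denote by $\s^m_\K$ the algebra $\so(1,m)$,
$\mathfrak{su}(1,m)$, $\mathfrak{sp}(1,m)$ or $\f_{4(-20)}$, respectively, acting
on $V^m_\K$ by derivations of the Jordan product. It preserves the form
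$Q(y)=\tr y^2$. This is the isotropy representation of the following symmetric
spaces, listed in dual pairs \cite{Ber57}:
\begin{equation}\label{list}
\begin{array}{ll}
\mathrm{SL}(m+1,\Real)/\mathrm{SO}(1,m),&\mathrm{SU}(1,m)/\mathrm{SO}(1,m),\\
\mathrm{SL}(m+1,\mathbb C)/\mathrm{SU}(1,m),&\mathrm{SU}(1,m),\\
\mathrm{SL}(m+1,\mathbb H)/\mathrm{Sp}(1,m),\quad&\mathrm{SU}(2,2m)/\mathrm{Sp}(1,m),\\
\mathrm E_{6(-26)}/\mathrm F_{4(-20)},&\mathrm E_{6(-14)}/\mathrm F_{4(-20)}.
\end{array}
\end{equation}

\section{The Classification Theorem}\label{secMain}

\begin{theorem}\label{ThMain}
A subalgebra $\g\subset\mathfrak{gl}(V)$ is the holonomy algebra of a Berwald
spacetime with round cones if and only if one of the following holds.

{\bf 1)} $\g$ is the holonomy algebra of a Lorentzian manifold.

{\bf 2)} $V=V'\oplus V''$ and $\g=\g'\oplus\g''$, where $\g''\subset\so(V'')$ is
a Riemannian holonomy algebra, $V''$ may be zero, and
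$\g'\subset\mathfrak{gl}(V')$ is equivalent to one of the following:
\begin{itemize}
\item[a)] $\g^{b,\f}$, where $0<|b|<1$ and $\f$ is admissible;
\item[b)] $\s^m_\K$ acting on $V^m_\K$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{ThLocal}
Let $(M,L)$ be a simply connected Berwald spacetime with round cones. In case
{\rm 1)}, $\nabla$ is the Levi-Civita connection of a Lorentzian metric. In case
{\rm 2)}, $(M,\nabla)$ is locally the product of a Riemannian manifold and a
manifold $M'$. In case {\rm a)}, the connection of $M'$ is that of a Bogoslovsky
metric
\begin{equation}\label{Bog}
L'(y)=du(y)^{2b}\,\bigl(-g(y,y)\bigr)^{1-b},
\end{equation}
where $g$ is a Walker metric \eqref{Walker}. In case {\rm b)}, $M'$ is locally
one of the symmetric spaces \eqref{list}.
\end{theorem}

The following corollary confirms the suggestion of \cite{HPVF} for round cones.

\begin{corol}
The connection of a simply connected Berwald spacetime with round cones is the
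Levi-Civita connection of a pseudo-Riemannian metric if and only if its Ricci
tensor is symmetric. In that case the metric can be chosen Lorentzian if and only
if there is no local factor \eqref{list}. In particular, it can be chosen
Lorentzian if the Ricci tensor vanishes.
\end{corol}

{\bf Proof.} The skew-symmetric part of the Ricci tensor is a non-zero multiple
of $\tr R$. It therefore vanishes exactly when $\g$ is traceless, which excludes
precisely case 2a). All the other algebras preserve a scalar product. An
invariant scalar product restricts on $V^m_\K$ to a non-zero multiple of $Q$, and
both indices of $Q$ are at least $2$. The spaces \eqref{list} are Einstein with
non-zero constant. \qed

\medskip

{\bf Proof of Theorem \ref{ThMain}.} Passing to the universal cover, we may
assume that $M$ is simply connected. Let $\g\subset\aut(L)$ be the holonomy
algebra. If $\g$ preserves a Lorentzian scalar product, then we are in case 1).
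Proposition \ref{propThree} leaves three possibilities.

If $\g$ annihilates a vector $y\in\C$, then it preserves the Lorentzian product
$\la\cdot,\cdot\ra$. If $\g$ preserves the line through a boundary vector, then
Propositions \ref{propNoDil} and \ref{propDil} give case 1) or 2a). In the
remaining case Proposition \ref{propSimple} gives case 1) or 2b).

Conversely, a time-oriented Lorentzian manifold is a Berwald spacetime with round
cones. The algebras of case 2) are realized in Section \ref{secMetrics}. \qed

\medskip

Theorem \ref{ThLocal} is proved in Section \ref{secLocal}.

\medskip

{\bf Remark.} Some condition on the cone is needed for this list. For example,
the group $\mathrm{Sp}(2m,\Real)$ has a bi-invariant field of cones
\cite{Vinberg}, and the characteristic function of Section \ref{secSym} makes it
a Berwald spacetime. For $m\geq2$ its holonomy algebra is simple of real rank
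$m$, so it is not in our list. We do not classify Berwald spacetimes with
arbitrary cones.

\section{The action on the boundary of the cone}\label{secBoundary}

In this section and the next one, $\C$ is round and $\g\subset\aut(L)$.

\begin{lem}\label{lemLimit}
The group $\Aut(L)$ is closed in $\mathrm{End}(V)$. If $g_j\in\Aut(L)$,
$\|g_j\|\to\infty$ and $g_j/\|g_j\|\to B$, then $B=z\otimes\xi$, where
$z\in\partial\C$ and the covector $\xi$ is non-negative on $\C$.
\end{lem}

{\it Proof.} A limit $B$ of elements of $\Aut(L)$ maps $\bar\C$ into itself and
satisfies $L\circ B=L$. So it maps $\C$ into $\C$, and it is invertible because
the Hessian of $L$ is non-degenerate. The inverses converge as well, whence
$B\in\Aut(L)$. For a normalized limit we get instead $L\circ B=0$. Then $B\C$ is
a convex subset of $\partial\C$, so it lies in a ray. \qed

\begin{prop}\label{propThree}
At least one of the following holds.
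\begin{itemize}
\item[(i)] $\g$ annihilates a vector of $\C$.
\item[(ii)] $\g$ preserves a line $\Real p$ with $0\neq p\in\partial\C$.
\item[(iii)] $V$ is completely reducible and has a submodule $V'$ meeting $\C$,
with irreducible complexification, on which $\g$ acts as a simple Lie algebra of
real rank one.
\end{itemize}
\end{prop}

{\it Proof.} A connected solvable group preserving a cone has a common
eigenvector in the closure of the cone \cite{Vinberg}. Apply this to the radical
of $\g$. The corresponding weight space $V^\chi$ is $\g$-invariant. If it does
not meet $\C$, then $V^\chi\cap\bar\C$ is a ray, and (ii) holds.

If $V^\chi$ meets $\C$, then $\chi=0$, since $L$ is preserved. So the radical
lies in a stabilizer, and it consists of semisimple elements with imaginary
eigenvalues. Hence $\g$ is reductive and $V$ is completely reducible. If the
semisimple part of $\g$ is compact, then averaging gives (i).

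Otherwise let $\a\neq0$ be a maximal split abelian subalgebra of the semisimple
part. By Lemma \ref{lemLimit}, the largest eigenvalue of each non-zero $D\in\a$
is simple and has an eigenvector in $\partial\C$. If $\dim\a\geq2$, a normal to a
facet of the weight polytope contradicts this. Thus $\g=\s\oplus\k$, where $\s$
is simple of real rank one and $\k$ is compact.

Let $p\in\partial\C$ be the top eigenvector of some non-zero $D\in\a$, and let
$V'$ be the $\s$-module generated by $p$. As the top eigenvalue is simple, $V'$
is irreducible with real commutant, and $\k p=0$. Hence $\k V'=0$. Finally, $V'$
contains two non-proportional boundary vectors, and their sum lies in $\C$. \qed

\medskip

Assume for the rest of this section that (ii) holds. Let $\omega$ be the
supporting covector at $p$, positive on $\C$. Roundness gives
\begin{equation}\label{round}
\bar\C\cap\ker\omega=\Real_{\geq0}\,p,\qquad \C+\Real p=\{\omega>0\}.
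\end{equation}
Consequently the set of boundary rays other than that of $p$ is identified with
the affine space $\{\omega=1\}/\Real p$, and $\g$ acts on it by affine vector
fields. Define characters $\alpha,\beta$ of $\g$ by
$$Ap=\alpha(A)p,\qquad\omega\circ A=\beta(A)\omega.$$
A nilpotent element $A$ with $A(\ker\omega)\subset\Real p$ acts on this affine
space by a constant vector field. We call it a \emph{translation}.

\begin{lem}\label{lemNilp}
Let $A\in\g$ be nilpotent and non-zero.

{\rm 1)} $Az\neq0$ whenever $\omega(z)\neq0$.

{\rm 2)} The last non-zero power $A^m$ is a positive multiple of
$p\otimes\omega$, and $m\geq2$.
\end{lem}

{\it Proof.} We have $Ap=0$ and $\omega\circ A=0$. Suppose that $Az=0$ and
$\omega(z)>0$. By \eqref{round}, $A$ annihilates some vector $z+tp\in\C$. Then
$A$ is both skew-symmetric for a Euclidean product and nilpotent, so $A=0$.

By Lemma \ref{lemLimit} applied to $e^{tA}$, we have $A^m=z\otimes\xi$. Here
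$\omega(z)=0$ and $\xi(p)=0$, so roundness gives the first claim of 2). For
$y\in\C$, formula \eqref{inv1} gives $\la A^2y,y\ra=-\la Ay,Ay\ra\neq0$. Thus
$m\geq2$. \qed

\begin{lem}\label{lemEig}
For $A\in\g$, either all eigenvalues are imaginary, or $\alpha(A)\beta(A)<0$. In
the second case $\alpha(A)$ and $\beta(A)$ are simple eigenvalues, the real parts
of the other eigenvalues lie strictly between them, and $\beta(A)$ has an
eigenvector $q\in\partial\C$. In particular, $\alpha$ and $\beta$ have the same
kernel.
\end{lem}

{\it Proof.} Suppose that some eigenvalue is not imaginary. Let $r_+$ and $r_-$
be the largest and the smallest real part. Since $\Aut(L)$ is closed in
$\mathrm{End}(V)$, both semigroups $\{e^{\pm tA}\}_{t\geq0}$ are unbounded. In
particular $r_+\geq0\geq r_-$ and $r_+\neq r_-$.

Take normalized limits $B_\pm=z_\pm\otimes\xi_\pm$ of these semigroups. They
commute with $A$, so $z_\pm$ and $\xi_\pm$ are eigenvectors with eigenvalue
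$r_\pm$. Either $z_\pm\in\Real p$, or $\omega(z_\pm)>0$. Hence
$\{r_+,r_-\}=\{\alpha(A),\beta(A)\}$. Replacing $A$ by $-A$ if necessary, assume
that $r_+=\alpha(A)$.

Then $\xi_+\notin\Real\omega$, so $B_+p\neq0$. Along the chosen sequence,
$\|e^{tA}\|$ is therefore comparable to $e^{tr_+}$. This gives $r_+>0$. It also
shows that $B_+$ is invertible on the sum of the generalized eigenspaces with
real part $r_+$, so this sum is a line. Likewise $z_-\notin\Real p$, so
$\omega\circ B_-\neq0$, and the same argument applies to $r_-$. We may take
$q=z_-$. \qed

\section{Algebraic curvature tensors and Berger algebras}\label{secBerger}

For $R\in\R(\g)$ and $y\in\C$ define the Jacobi operator by $JX=R(X,y)y$. Pair
the Bianchi identity for $X,Y,y$ with $y$ and use \eqref{inv1}. This gives
$\la JX,Y\ra=\la X,JY\ra$. Since $Jy=0$, the operator $J$ is diagonalizable.

\begin{lem}\label{lemSplit}
Let $\g$ be a Berger algebra, and let $V=V'\oplus V''$ be an invariant
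decomposition with $V'\cap\C\neq\emptyset$. Then $\g=\g'\oplus\g''$, where
$\g'\subset\mathfrak{gl}(V')$ is a Berger algebra and $\g''\subset\so(V'')$ is a
Riemannian holonomy algebra. Moreover, $\R(\g)=\R(\g')\oplus\R(\g'')$.
\end{lem}

{\it Proof.} Let $S:V'\to\g|_{V'}$ be linear with $S(X)Y=S(Y)X$. For
$y\in V'\cap\C$ and $X\in V'$, formula \eqref{inv1} gives
$$\la S(y)y,X\ra=-\la S(y)X,y\ra=-\la S(X)y,y\ra=0.$$
So $S(y)y=0$ on an open set, and $S=0$.

Now let $R\in\R(\g)$, $X,Y\in V'$ and $Z,Z'\in V''$. The Bianchi identity gives
$$R(X,Y)Z=0,\quad R(Z,Z')X=0,\quad R(Z,X)Y=R(Z,Y)X,\quad R(Z,X)Z'=R(Z',X)Z.$$
By the first paragraph, $R(Z,X)$ lies in the ideal $\g''$ annihilating $V'$. This
ideal lies in a stabilizer, so it preserves a Euclidean product on $V''$. Since
the first prolongation of $\so(V'')$ is zero, $R(Z,X)=0$. Thus $R$ splits, and so
does $\g$. \qed

\subsection{Algebras without dilations}

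\begin{prop}\label{propNoDil}
Let $\g$ be a Berger algebra preserving $\Real p$, $0\neq p\in\partial\C$, and
suppose that $\alpha=0$. Then $\g$ preserves a Lorentzian scalar product, and all
its nilpotent elements are translations.
\end{prop}

{\bf Proof.} We first pass to the algebraic hull $\hat\g=\k\ltimes\u$ of $\g$,
where $\k$ is reductive and $\u$ consists of nilpotent elements. The hull
annihilates $p$ and $\omega$, and $[\hat\g,\hat\g]=[\g,\g]$, see
\cite[\S7]{Borel}. The subalgebra $\g+\k$ is the sum of $\k$ and a subalgebra of
$\u$, so it is algebraic and equals $\hat\g$.

By Lemma \ref{lemEig}, all elements of $\g$ have imaginary eigenvalues. The same
is true for the projection of $\g$ to $\k$, which contains $[\k,\k]$ and has hull
$\k$. Hence the connected group $K$ with Lie algebra $\k$ is compact. It
normalizes $\g$. Put
$$\tilde\C=\bigcap_{k\in K}k\C,\qquad\tilde F(y)=\int_KF(ky)\,dk.$$
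By compactness, $\tilde\C$ is open and satisfies \eqref{round}. Both $\tilde\C$
and $\tilde F$ are $\hat\g$-invariant, and $\tilde F^2$ has Hessian of Lorentzian
signature. For the rest of the proof we use $\tilde F^2$ in place of $L$.
Formulas \eqref{inv1} and \eqref{inv2}, the symmetry of $J$ and part 1) of Lemma
\ref{lemNilp} hold for $\hat\g$, with the same proofs.

Choose a $K$-fixed vector $y\in\tilde\C$ with $\omega(y)=1$. Its stabilizer in
$\hat\g$ is $\k$. Let
$$T=\u y\subset y^\bot\cap\ker\omega.$$
For $X\in T$ denote by $A_X$ the unique element of $\u$ with $A_Xy=X$. Then $T$
is a nilpotent Lie algebra with the bracket $[X,Y]=A_XY-A_YX$. Formula
\eqref{inv1} gives $\la A_YZ,X\ra=-\la A_XA_YZ,y\ra$, and therefore
\begin{equation}\label{comm}
\la A_YZ,X\ra-\la A_XZ,Y\ra=\la[X,Y],Z\ra,\qquad X,Y\in T,\ Z\in V.
\end{equation}

Let $W\subset T$ be the sum of the images of the Jacobi operators at $y$ of all
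$R\in\R(\hat\g)$. Their common kernel is $N=W^\bot$. Put $T_1=T\cap N$ and
$\nu=T^\bot$. Then
$$V=W\oplus N,\qquad T=W\oplus T_1,\qquad N=T_1\oplus\nu,\qquad y,p\in\nu,$$
and all these subspaces are $\k$-invariant.

For $R\in\R(\hat\g)$ put $P(X)=R(X,y)$. Then $P(X)-A_{JX}\in\k$. In particular,
$P(N)\subset\k$. The Bianchi identity reads
\begin{equation}\label{BianchiP}
R(X,Y)y=P(X)Y-P(Y)X.
\end{equation}

\begin{lem}\label{lemBlocks}
{\rm 1)} For $X\in W$, the diagonal block $N\to N$ of $A_X$ is the restriction of
an element of $\k$.

{\rm 2)} For $X\in T_1$, the operator $A_X$ preserves both $N$ and $W$. In
particular, $T_1$ is a subalgebra of $T$.

{\rm 3)} $P(W)N\subset W$ and $R(N,N)y=0$.
\end{lem}

{\it Proof.} Let $X\in T$ and $Z\in N$. The Jacobi operators of both $R$ and
$A_X\cdot R$ annihilate $Z$. Expanding $(A_X\cdot R)(Z,y)y=0$ with the help of
\eqref{BianchiP}, we get
\begin{equation}\label{key}
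P(X)Z=2P(Z)X+JA_XZ.
\end{equation}
For $X\in W$ the right-hand side is in $W$, so $P(W)N\subset W$. Since the
vectors $JX$ with $X\in W$ span $W$, and $A_{JX}-P(X)\in\k$, we obtain 1). By
\eqref{inv2}, it follows that $C(W,N,N)=0$.

For $X\in T_1$, the terms $P(X)Z$ and $P(Z)X$ lie in $N$. Hence
$$JA_XZ=0,\qquad P(X)Z=2P(Z)X.$$
The first equality holds for all $R$, so $A_XN\subset N$. Now \eqref{inv2} and
$C(W,N,N)=0$ give $A_XW\subset W$. This proves 2).

The second equality implies $P(X)Z=P(Z)X=0$. For $Z\in T_1$, exchange $X$ and
$Z$. For $Z\in\nu$, note that its two sides lie in $\nu$ and in $T_1$. Thus
$R(T_1,N)y=0$ by \eqref{BianchiP}. Finally,
$R(\nu,\nu)y\subset\nu\cap T=0$. \qed

\begin{lem}\label{lemSym}
Let $Z\in\ker\omega$. If the map $X\mapsto A_XZ$ takes $W$ to $W$ and is
symmetric, then it is zero.
\end{lem}

{\it Proof.} If $A_XZ=\lambda X$ with $X\neq0$, then $A_X(Z-\lambda y)=0$. Part
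1) of Lemma \ref{lemNilp} gives $\lambda=0$. \qed

\begin{lem}\label{lemTrace}
We have $[W,W]=0$. For $X\in W$ we have $A_XW\subset N$ and $A_XN\subset W$.
\end{lem}

{\it Proof.} Let $e_1,\dots,e_r$ be an orthonormal basis of $W$, and put
$A_i=A_{e_i}$. Let $\Gamma_i$ and $\eta_i$ be the diagonal blocks of $A_i$ on $W$
and on $N$. Write $\tr_W$ for the trace of the block $W\to W$. Put
\begin{gather*}
c_{ijk}=\la[e_i,e_j],e_k\ra,\qquad s=\sum c_{ijk}c_{ikj},\qquad
\|c\|^2=\sum\bigl|[e_i,e_j]\bigr|^2,\\
\zeta=\sum A_ie_i,\qquad\tau(Z)=\sum\la A_iZ,e_i\ra.
\end{gather*}
Note that $|s|\leq\sum c_{ijk}^2\leq\|c\|^2$. We compute $\sum\tr_WA_i^2$ in two
ways.

First, $\tr A_i^2=0$ gives
\begin{equation}\label{tr0}
2\tr_WA_i^2=\tr\Gamma_i^2-\tr\eta_i^2.
\end{equation}
By Lemma \ref{lemBlocks}, $\eta_i$ annihilates $y$ and is skew-symmetric on
$N\cap y^\bot$. So $-\sum\tr\eta_i^2=\|\eta\|^2\geq0$, with equality only if all
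$\eta_i$ vanish. By \eqref{inv2},
$$\la\Gamma_ie_j,e_k\ra=C_{ijk}+\gamma_{ijk},$$
where $C_{ijk}$ is totally symmetric and $\gamma_{ijk}=-\gamma_{ikj}$. From
$\gamma_{ijk}-\gamma_{jik}=c_{ijk}$ we get
$2\gamma_{ijk}=c_{ijk}-c_{jki}+c_{kij}$, and then
$\sum\gamma_{ijk}^2=\frac34\sum c_{ijk}^2+\frac12s$. Therefore
\begin{equation}\label{tr1}
2\sum\tr_WA_i^2=\sum C_{ijk}^2-\tfrac34\sum c_{ijk}^2-\tfrac12s+\|\eta\|^2.
\end{equation}

Second, consider the identity
$$\sum_{i,j}\la[A_i,A_j]e_j,e_i\ra=\sum_{i,j}\la A_{[e_i,e_j]}e_j,e_i\ra.$$
Substitute $A_ie_j=A_je_i+[e_i,e_j]$ on the left and
$A_{[e_i,e_j]}e_j=A_j[e_i,e_j]+\ad_{e_j}^2e_i$ on the right. By \eqref{comm},
$\sum\la A_j[e_i,e_j],e_i\ra=\frac12\|c\|^2$. We obtain
\begin{equation}\label{tr2}
\sum\tr_WA_i^2=\tau(\zeta)-\|c\|^2-\sum\tr_W\ad_{e_i}^2.
\end{equation}
The operator $\ad_{e_i}$ on $T=W\oplus T_1$ is nilpotent. By part 2) of Lemma
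\ref{lemBlocks}, its block on $T_1$ is the skew-symmetric operator
$\eta_i|_{T_1}$. The analogue of \eqref{tr0} thus gives
$2\sum\tr_W\ad_{e_i}^2\geq s$. Together with \eqref{tr1} and \eqref{tr2}, this
yields
\begin{equation}\label{tr3}
\sum C_{ijk}^2+\|\eta\|^2+\tfrac34\|c\|^2\leq2\tau(\zeta).
\end{equation}

It remains to show that $\tau(\zeta)=0$. For $Z\in T$ we have
$\tau(Z)=\tr_WA_Z-\tr_W\ad_Z$. If $Z\in W$, both traces vanish, because the
operators are nilpotent and their complementary blocks are skew-symmetric. If
$Z\in T_1$, both vanish because $A_Z$ preserves $W$ and $\ad_Z$ preserves $T_1$.
So $\tau(\zeta)=\tau(Z)$, where $Z$ is the $\nu$-component of $\zeta$.

This vector $Z$ is $\k$-invariant and lies in $\ker\omega$. By part 1) of Lemma
\ref{lemBlocks}, the map $X\mapsto A_XZ$ takes $W$ to $W$. By \eqref{comm}, it is
symmetric. By Lemma \ref{lemSym}, it is zero, and so $\tau(Z)=0$. Now \eqref{tr3}
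shows that the brackets $[e_i,e_j]$ and the blocks $\eta_i$, $\Gamma_i$ all
vanish. \qed

\medskip

We can now finish the proof. Let $Z\in N\cap\ker\omega$. By Lemma \ref{lemTrace}
and \eqref{comm}, the map $X\mapsto A_XZ$ is a symmetric endomorphism of $W$, so
it is zero. Also $A_XW\subset N\cap\ker\omega$. Hence $A_X^3y=0$ for $X\in W$,
and
$$A_XX=\lim_{t\to\infty}2t^{-2}e^{tA_X}y\in\bar\C\cap\ker\omega\subset\Real p.$$
Since $A_XY=A_YX$, polarization gives $A_XW\subset\Real p$. By \eqref{inv1},
after rescaling $p$ we have
\begin{equation}\label{transl}
A_Xy=X,\qquad A_XY=\la X,Y\ra p\quad(Y\in W),\qquad A_X(N\cap\ker\omega)=0.
\end{equation}

Formula \eqref{BianchiP} now gives $R(W,W)y\subset T\cap(W+\Real p)=W$. By part
3) of Lemma \ref{lemBlocks}, also $R(W,N)y\subset W$ and $R(N,N)y=0$. As $\g$ is
a Berger algebra, we conclude that
$$\g\subset\k+\{A_X\mid X\in W\}.$$
Choose a $\k$-invariant complement $N_0$ to $\Real p$ in $N\cap\ker\omega$, with
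a $\k$-invariant Euclidean product. Make $W$, $N_0$ and $\Real p+\Real y$
mutually orthogonal, keep the product on $W$, and set $(p,p)=(y,y)=0$,
$(p,y)=-1$. By \eqref{transl}, the above algebra preserves this Lorentzian
product. Its action on $\ker\omega/\Real p$ is that of $\k$, so its nilpotent
elements are the translations $A_X$. \qed

\subsection{Algebras with a dilation}

\begin{prop}\label{propDil}
Let $\g$ be a Berger algebra preserving $\Real p$, $0\neq p\in\partial\C$, and
suppose that $\alpha\neq0$. Then $\g=\g^{b,\f}\oplus\g''$, where $|b|<1$, $\f$ is
admissible, and $\g''$ is a Riemannian holonomy algebra.
\end{prop}

{\bf Proof.} By Lemma \ref{lemEig}, there is $D\in\g$ with
$\alpha(D)-\beta(D)=1$. Let $V_a$ be the sum of the generalized eigenspaces of
$D$ with real part $\beta(D)+a$. Then
$$V=\bigoplus_{0\leq a\leq1}V_a,\qquad V_0=\Real q,\qquad V_1=\Real p,\qquad
\ker\omega=\bigoplus_{a>0}V_a,\qquad p+q\in\C.$$
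The real parts of the eigenvalues of $D$ also grade $\g=\bigoplus\g_\lambda$ and
$\R(\g)$. Elements of non-zero degree in $\g$ are nilpotent. So Lemma
\ref{lemNilp} gives the following, where $m\lambda=1$ for the exponent $m$ of
that lemma:
\begin{equation}\label{deg}
0\neq A\in\g_\lambda,\ \lambda\neq0\quad\Longrightarrow\quad
0<\lambda\leq\tfrac12,\quad Aq\neq0,\quad AV_{1-\lambda}\neq0.
\end{equation}
By Lemma \ref{lemEig}, an element of $\g_0$ that annihilates $q$ also annihilates
$p$.

\begin{lem}
All elements of positive degree in $\g$ are translations.
\end{lem}

{\it Proof.} It suffices to consider the values of a homogeneous tensor
$R\in\R(\g)$, say $R(V_a,V_{a'})\subset\g_{a+a'-\mu}$. If $\alpha\circ R=0$, we
apply Proposition \ref{propNoDil} to the Berger algebra spanned by the values of
$\R(\ker\alpha)$. So assume that $\alpha\circ R\neq0$.

Applying $\omega$ to the Bianchi identity shows that $\alpha\circ R$ vanishes on
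$\Lambda^2\ker\omega$. Put $P(X)=R(X,q)$, so that $P(V_a)\subset\g_{a-\mu}$. Then
$\alpha\circ P\neq0$ on $V_\mu$, and $0<\mu\leq1$. We claim that
\begin{equation}\label{claim}
\mu\in\{\tfrac12,1\},\qquad P(V_a)=0\quad\text{for }a\notin\{\tfrac12,1\}.
\end{equation}
For $\mu=1$ this is clear from the degrees. Let $\mu<1$.

Suppose that $A=R(p,X)\neq0$ for some homogeneous $X\in\ker\omega$. Its degree
$\lambda$ is positive. Choose $Z\in V_{1-\lambda}$ with $AZ\neq0$. The Bianchi
identity gives $AZ=R(p,Z)X$. But $R(p,Z)$ has degree $2-\lambda-\mu>\frac12$, so
it is zero. This contradiction shows that $R(p,\ker\omega)=0$.

The Bianchi identity for $p,q,X$ now gives $P(p)X=\alpha(P(X))p$ for
$X\in\ker\omega$. So $P(p)$ is a non-zero translation. Its cube vanishes, hence
its degree $1-\mu$ equals $\frac12$. It follows that $P(V_a)=0$ for $a<\frac12$.
Let $X\in V_a$ with $\frac12<a<1$. The Jacobi operator at $p+q$ sends $X$ to
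$P(X)q\in V_{a-1/2}$, and it annihilates $V_{a-1/2}$. As it is diagonalizable,
$P(X)q=0$. By \eqref{deg}, $P(X)=0$. This proves \eqref{claim}.

Put $U=V_0+V_{1/2}+V_1$, and let $U'$ be the sum of the other spaces $V_a$. For
$Y,Z\in U'$ we have $R(Y,Z)q=P(Y)Z-P(Z)Y=0$. So $R(Y,Z)$ has degree zero and
annihilates $p$.

Next we show that $R(U,U')=0$. Suppose that $A=R(X,Y)\neq0$, where
$X\in V_a\subset U$ and $Y\in V_{a'}\subset U'$. The degree $\lambda=a+a'-\mu$ is
not a multiple of $\frac12$, so $0<\lambda<\frac12$. From $0\neq Aq=P(X)Y$ we get
$a\geq\mu$, hence $a'<\frac12$. Choose $Z\in V_{1-\lambda}\subset U'$ with
$AZ\neq0$. Then
$$AZ=-R(Y,Z)X-R(Z,X)Y.$$
The operator $R(Z,X)$ has degree $1-a'>\frac12$, so it vanishes. The operator
$R(Y,Z)$ has degree $1-a$. It vanishes unless $a=1$, and in that case it
annihilates $X\in\Real p$. So $AZ=0$, a contradiction.

By the Bianchi identity, $R(U,U)$ annihilates $U'$. Thus each value of $R$ of
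positive degree has degree $\frac12$ and annihilates $U'$. It is therefore a
translation. \qed

\medskip

We have shown that $\g=\g_0\ltimes\n$, where $\n=\g_{1/2}$ consists of
translations. Put $W=\n q\subset V_{1/2}$. For $X\in W$ let $A_X\in\n$ be the
element with $A_Xq=X$. The formula $A_XY=(X,Y)p$ defines a form on $W$. It is
symmetric by \eqref{inv1} at the point $p+q$, and positive definite by Lemma
\ref{lemNilp}. Hence $V=V'\oplus V''$, where
$$V'=\Real p\oplus W\oplus\Real q,\qquad
V''=\Bigl\{Z\in\bigoplus_{0<a<1}V_a\Bigm|\n Z=0\Bigr\}.$$
Both subspaces are invariant, and Lemma \ref{lemSplit} applies.

For $B\in\g_0$ we have $[B,A_X]=A_{BX-\beta(B)X}$. Applied to $Y\in W$, this
gives
$$(BX,Y)+(X,BY)=(\alpha+\beta)(B)\,(X,Y).$$
Put $a=\frac12(\alpha-\beta)$. By Lemma \ref{lemEig}, $\alpha=(b+1)a$ and
$\beta=(b-1)a$ for a constant $b$ with $|b|<1$. Thus $\g'$ has the matrix form
$\g^{b,\f}$, where $\f\subset\Real\oplus\so(W)$ is a subalgebra not contained in
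$\so(W)$. It remains to show that its projection $\h\subset\so(W)$ is a
Riemannian holonomy algebra.

Let $R\in\R(\g')$, let $\bar R$ be its $\so(W)$-component, and let $X,Y,Z\in W$.
Recall that $\alpha\circ R$ vanishes on $\Lambda^2\ker\omega$. The Bianchi
identity for $p,X,Y$ shows that $\bar R(p,X)=0$ and that $(R(p,X)q,Y)$ is
symmetric in $X,Y$. The identity for $p,q,X$ then shows that $\bar R(p,q)$ is
symmetric, hence zero. The identity for $X,Y,Z$ shows that
$\bar R|_{\Lambda^2W}\in\R(\h)$ and that the cyclic sum of $(R(X,Y)q,Z)$
vanishes. Substitute $R(X,Y)q=R(X,q)Y-R(Y,q)X$ in this sum. The scalar parts
cancel, and we obtain \eqref{weak} for $\bar R(\cdot,q)$. By Leistner's theorem,
$\h$ is a Riemannian holonomy algebra. \qed

\subsection{Simple algebras}

\begin{prop}\label{propSimple}
Let $\g$ be the holonomy algebra of a Berwald spacetime, and suppose that case
{\rm (iii)} of Proposition \ref{propThree} holds. Then $\g=\g'\oplus\g''$, where
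$\g''$ is a Riemannian holonomy algebra, and $\g'$ is either $\so(1,m)$ on
$\Real^{1,m}$ or $\s^m_\K$ on $V^m_\K$. In the second case the $\g'$-component of
the curvature tensor is parallel.
\end{prop}

{\bf Proof.} Lemma \ref{lemSplit} gives the decomposition. Averaging a vector of
$V'\cap\C$, we see that a maximal compact subgroup of the group of $\g'$ fixes a
non-zero vector. By the Cartan--Helgason theorem \cite[Ch.~V, \S4]{Helgason},
$V'$ is a Cartan power of one of the following modules:
\begin{itemize}
\item $\Real^{1,m}$, if $\g'=\so(1,m)$, $m\geq2$;
\item $V^m_\K$, if $\g'=\s^m_\K$ and $\K\neq\Real$.
\end{itemize}
All these powers carry invariant scalar products.

We now use Berger's classification \cite{Ber55}, in its corrected form
\cite{MS}. It lists the irreducible orthogonal Berger algebras that admit a
non-zero tensor in $V'^*\otimes\R(\g')$ satisfying the second Bianchi identity.
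The only entry that is simple of real rank one and has irreducible
complexification is $\so(1,m)$ on $\Real^{1,m}$.

In all other cases the $\g'$-component of the curvature tensor is parallel. Then
$V'$ is the isotropy module of an irreducible symmetric space. For the
complexified algebras in question, Cartan's list contains the following
isotropy modules:
\begin{itemize}
\item the adjoint modules;
\item the vector module of $\so(m+1)$ and its traceless symmetric square;
\item $\Lambda^2_0$ for $\mathfrak{sp}(m+1)$, and the $26$-dimensional module of
$\f_4$;
\item the modules of $\mathrm E_6/\mathrm{Sp}(4)$, $\mathrm E_7/\mathrm{SU}(8)$,
$\mathrm E_8/\mathrm{Spin}(16)$, $\mathrm F_4/\mathrm{Spin}(9)$ and
$\mathrm G_2/\mathrm{SO}(4)$.
\end{itemize}
Comparing highest weights, we find that the only Cartan powers among them are
$\Real^{1,m}$, its second power $V^m_\Real$, and $V^m_\K$ for $\K\neq\Real$. \qed

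\section{Berwald metrics}\label{secMetrics}

We realize each algebra $\g'$ of Theorem \ref{ThMain} by a Lagrangian $L'=F^2$ on
a round cone $\C'$ with the additional property
\begin{equation}\label{steep}
\lim_{t\to+0}F(z+ty)/t=\infty,\qquad0\neq z\in\partial\C',\quad y\in\C'.
\end{equation}
This will allow us to add the Riemannian factor.

The following observation is used twice. Suppose that near a boundary point $z$ a
cone is given by $\Lambda>0$, where $\Lambda$ is smooth, homogeneous of degree
$2$, and has Hessian of signature $(+,-,\dots,-)$. Then $d\Lambda_z\neq0$, and
the Hessian is negative definite on $\ker d\Lambda_z/\Real z$. So the cone is
round at $z$.

\subsection{Bogoslovsky metrics in Walker coordinates}\label{secBog}

Let $g$ be a Walker metric \eqref{Walker} and let $0<|b|<1$. Consider the
function \eqref{Bog} on the quadratic cone $\{g(y,y)<0,\ du(y)>0\}$. It is known
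to be of Berwald type \cite{FPP,HPVF}. We recall why, and then compute its
holonomy.

Work in one tangent space. On the unit hyperboloid, with its hyperbolic metric
$g_1$, the function $f=\log du$ is a Busemann function. So $|df|=1$ and
$\mathrm{Hess}\,f=g_1-df^2$. The restriction of the Hessian of $F$ to the tangent
space of the hyperboloid is
$$\mathrm{Hess}\,e^{bf}-e^{bf}g_1
=e^{bf}\bigl((b-1)(g_1-df^2)+(b^2-1)df^2\bigr),$$
which is negative definite. Next, $-g(y,y)\leq\mathrm{const}\cdot du(y)\,|y|$ on
the cone, so $L'$ tends to zero on the whole boundary. As $t\to0$, the function
$F(z+ty)$ has order $t^{1/2}$ if $du(z)=0$, and order $t^{(1-b)/2}$ otherwise.
This gives \eqref{steep}.

Let $\nabla^g$ be the Levi-Civita connection and put
$\vartheta=\frac12\partial_vH\,du$. Then $\nabla^gdu=\vartheta\otimes du$. Define
\begin{equation}\label{Weyl}
\nabla_XY=\nabla^g_XY+\theta(X)Y+\theta(Y)X-g(X,Y)\theta^\sharp,\qquad
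\theta=\frac b{1+b}\,\vartheta.
\end{equation}
We have $\nabla g=-2\theta\otimes g$ and
$\nabla du=(\vartheta-2\theta)\otimes du$. It follows that $\nabla$ preserves
$L'$.

Let $\ell$ be the line bundle spanned by $\partial_v$. On $\ell$ the connections
$\nabla$ and $\nabla^g$ coincide, with connection form $\vartheta$. On
$\ell^\bot/\ell$ they differ by the scalar form $\theta$. Given an admissible
$\f$, choose $g$ with holonomy algebra $\g^{0,\tilde\f}$, where
$$\tilde\f=\{((1+b)a,A)\mid(a,A)\in\f\}.$$
The holonomy algebra of $\nabla$ is then contained in $\g^{b,\f}$ and projects
onto $\f$. An element with $a\neq0$ has no imaginary eigenvalues. So $V''=0$ in
Proposition \ref{propDil}, and the holonomy algebra contains all translations. It
thus equals $\g^{b,\f}$.

\subsection{Symmetric spaces}\label{secSym}

We construct a round cone in $V^m_\K$ that is invariant under the connected group
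$S$ with Lie algebra $\s^m_\K$. Let $\a$ be the space of traceless real diagonal
matrices $\diag(\lambda_0,\dots,\lambda_m)$, and let $V_{ij}$, $i<j$, be the
off-diagonal subspaces. The form $Q$ is negative definite on the spaces $V_{0j}$.
It is positive definite on $\a$ and on the other $V_{ij}$.

Consider the matrices
$$p=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad
q=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},$$
completed by zeros. They span the extreme eigenspaces of a boost $D\in\s^m_\K$,
with eigenvalues $2$ and $-2$. Since $S$ has real rank one, it acts doubly
transitively on the rays of the orbit $Sp$.

We use Olafsson's extension theorem \cite[Ch.~4]{HO} for the spaces in the first
column of \eqref{list}. Let $\mathfrak c\subset\a$ be a closed convex cone that
is invariant under the permutations of $\lambda_1,\dots,\lambda_m$, contains
$p+q=\diag(2,-2,0,\dots,0)$, and lies in $\{\lambda_0\geq\lambda_j\}$. The
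theorem states that $S\cdot\mathrm{int}\,\mathfrak c$ is an open convex cone
whose closure contains no line. Let $\C_{\max}$ be the cone obtained from the
largest such $\mathfrak c$. On $\C_{\max}$ the largest eigenvalue $\lambda_0$ is
simple, so it is a smooth function.

Fix $c$ with $2<c<2+\frac4{m-1}$ and put
$$\Lambda=c\lambda_0^2-Q,\qquad
\mathfrak c=\{\lambda\in\a\mid\lambda_0\geq0,\ \Lambda\geq0\},\qquad
\C'=S\cdot\mathrm{int}\,\mathfrak c.$$
The lower bound on $c$ gives $p+q\in\C'$. The upper bound shows that
$\mathfrak c\setminus0$ meets none of the hyperplanes $\lambda_0=\lambda_j$, so
$\mathfrak c\setminus0\subset\C_{\max}$.

\begin{lem}
The cone $\C'$ is round.
\end{lem}

{\it Proof.} A non-zero boundary point $z$ is a limit of positive multiples of
vectors $g_jd_j$, where $g_j\in S$ and the $d_j\in\mathfrak c$ converge to some
$d\neq0$.

If the $g_j$ are bounded, then $z$ is conjugate to a point of
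$\partial\mathfrak c$. At such a point, the second-order perturbation formula for
$\lambda_0$ shows that $\frac12d^2\Lambda$ is the direct sum of the forms
$$c\,d\lambda_0^2-Q\ \text{ on }\a,\qquad-Q\ \text{ on }V_{ij}\ (i\geq1),\qquad
\Bigl(\frac{c\lambda_0}{\lambda_0-\lambda_j}-1\Bigr)Q\ \text{ on }V_{0j}.$$
On $\mathfrak c\setminus0$ we have
$-\lambda_j\leq\sqrt{c-1}\,\lambda_0<(c-1)\lambda_0$, so the last coefficient is
positive. The signature is thus $(+,-,\dots,-)$, and $\C'$ is round at $z$.

If the $g_j$ are unbounded, the Cartan decomposition of $S$ shows that a
subsequence of $g_j/\|g_j\|$ converges to $z'\otimes\xi$ with $z'\in Sp$. The
covector $\xi$ is non-negative on the open cone $\C_{\max}$, so $\xi(d)>0$. Hence
$z\in Sp$, and we may assume that $z=p$.

Let $\xi'$ be a supporting covector at $p$. Let $Z$ be a small eigenvector of $D$
with eigenvalue $\mu\in(-2,2)$. Then
$$0\leq\xi'\bigl(e^{tD}(p+q\pm Z)\bigr)=e^{-2t}\xi'(q)\pm e^{\mu t}\xi'(Z)$$
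for all $t$. So $\xi'(Z)=0$, and the supporting hyperplane is unique.

Finally, a boundary segment that does not lie in a ray cannot contain points of
the first kind. Nor can it contain two non-proportional points of $Sp$, by double
transitivity and because $p+q\in\C'$. \qed

\medskip

Let $n=\dim V^m_\K$, and let
$$\phi(y)=\int_{\C'^*}e^{-\xi(y)}\,d\xi$$
be the characteristic function of $\C'$. It is smooth, $S$-invariant and
homogeneous of degree $-n$. It tends to infinity on the boundary, and $\log\phi$
has positive definite Hessian \cite[Ch.~I]{FK}. Hence $L'=\phi^{-2/n}$ is a
Lagrangian. By dominated convergence,
$$t^n\phi(z+ty)=\int_{\C'^*}e^{-\xi(z)/t-\xi(y)}\,d\xi\longrightarrow0
\qquad(t\to+0),$$
which is \eqref{steep}. So the universal cover of each space \eqref{list} is a
Berwald spacetime with round cones and holonomy algebra $\s^m_\K$.

\subsection{Products}

Let $(M',L')$ be one of the spacetimes just constructed, and let $M''$ be a
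Riemannian manifold with holonomy algebra $\g''$. On $M'\times M''$ put
$$\C=\{(y',y'')\mid y'\in\C',\ |y''|<F(y')\},\qquad L=L'(y')-|y''|^2.$$
This is a Berwald spacetime with holonomy algebra $\g'\oplus\g''$. At boundary
points with $y''\neq0$ the cone is round, by the observation at the beginning of
this section.

Let $(\xi',\xi'')$ be a supporting covector at a boundary point $(z,0)$. Then
$\xi'$ supports $\C'$ at $z$, and
$$|\xi''|\,F(z+ty)\leq t\,\xi'(y)\qquad(y\in\C',\ t>0).$$
By \eqref{steep}, $\xi''=0$. So the supporting hyperplane is unique, and it meets
$\bar\C$ only in the ray of $(z,0)$. This completes the proof of Theorem
\ref{ThMain}.

\subsection{Proof of Theorem \ref{ThLocal}}\label{secLocal}

Case 1) follows by parallel transport of the invariant scalar product. In case
2), the subspaces $V'$ and $V''$ define complementary parallel distributions.
They are integrable, because $\nabla$ is torsion-free. In adapted coordinates the
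mixed Christoffel symbols vanish. By Lemma \ref{lemSplit}, the mixed components
of the curvature tensor vanish too, so the Christoffel symbols of each factor do
not depend on the coordinates of the other. Thus $\nabla$ is locally a product,
and the second factor is Riemannian.

In case b), the factor $M'$ is locally symmetric by Proposition
\ref{propSimple}, with isotropy module $V^m_\K$. By \cite{Ber57}, it is locally
one of the spaces \eqref{list}.

In case a), the algebra $\g^{b,\f}$ preserves the conformal class of a Lorentzian
product $(\cdot,\cdot)$, the null covector $\omega$ up to scale, and the function
$L'(y)=\omega(y)^{2b}(-(y,y))^{1-b}$. All three extend to parallel objects on
$M'$. The distribution $\ker\omega$ is integrable, so we may represent $\omega$
locally by some $du$. Choose $g$ in the conformal class so that \eqref{Bog}
holds.

Then $\nabla g=-2\theta\otimes g$ for some $1$-form $\theta$. The tensor
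$\nabla du$ is symmetric and $du$ is recurrent, so $\nabla du$ is a multiple of
$du\otimes du$. Since $L'$ is parallel, $\theta$ is a multiple of $du$.
Consequently
$$\nabla^gdu=\nabla du+2\theta\otimes du$$
is a multiple of $du\otimes du$. A metric with this property has Walker
coordinates \eqref{Walker} containing the given $u$, see \cite{HPVF}. The
condition that $L'$ be parallel now forces $\nabla$ to be the connection
\eqref{Weyl}. \qed

\end{document}
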